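\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\VF}{V\!\!F^\natural}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\numberwithin{equation}{section}
\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The automorphism groups of the three\\ Fischer vertex operator algebras}
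\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Fischer group vertex operator algebra of central charge $23\frac15$ is generated by its Griess algebra and has full automorphism group $\Fi_{24}$, as expected by H\"ohn, Lam and Yamauchi. The two smaller Fischer vertex operator algebras are also generated in weight two, and their automorphism groups are $\Fi_{23}$ and $\Fi_{22}{:}2$.

We further show that the $3$-transposition property of derived $c=6/7$ Virasoro vectors holds without any positivity assumption, and that every $c=6/7$ Virasoro vector of $\sigma$-type in the largest Fischer algebra is derived. Thus McKay's $E_6$ diagram describes all pairs of such vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

The Moonshine vertex operator algebra (VOA) $V^\natural$ contains one commutant subalgebra for each of the three sporadic Fischer groups. The largest was introduced by H\"ohn, Lam and Yamauchi \cite{HLY} in their work on McKay's $E_6$-observation. They left open whether it is generated in weight two and whether its automorphism group is $\Fi_{24}$. In this article we answer both questions, treat the other two algebras as well, and remove the extra hypotheses from their theorems on $c=6/7$ Virasoro vectors.

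\paragraph{The Fischer group VOAs.}
Inside $V^\natural$ there is a chain $\W(4/5)\subset U_{3A}\subset U_{6A}$ consisting of the $3$-state Potts algebra and the dihedral subalgebras of types 3A and 6A. Their commutants
\[
 \VF_{24}\supset \VF_{23}\supset \VF_{22}
\]
have central charges $116/5$, $782/35$ and $429/20$. The first is the algebra $\VF$ of \cite{HLY}. Main Theorem~1 of that paper states that $\Fi_{24}\subset\aut(\VF)$, and that $\Fi_{24}$ is the automorphism group of the subalgebra generated by the weight two subspace. The other two algebras are due to Lam and Yamauchi \cite{LY}, who attached Virasoro vectors in them to the transpositions of $\Fi_{23}$ and $\Fi_{22}$.

The characters of the three algebras were studied in \cite{BHLLR}, and M\"oller and Rayhaun \cite{MR} proved that $\VF_{24}$ is strongly rational. To our knowledge none of the three full automorphism groups has been determined; the recent paper \cite{V}, for instance, records only a containment for $\VF_{24}$. The analogous problem for the Baby Monster was solved in \cite{H2,Y1}.

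\begin{mthm}[Theorems \ref{thm:gen} and \ref{thm:aut}]
Each of $\VF_{24}$, $\VF_{23}$ and $\VF_{22}$ is generated by its weight two subspace, and indeed by its Ising vectors. Moreover,
\[
 \aut(\VF_{24})\simeq\Fi_{24},\qquad \aut(\VF_{23})\simeq\Fi_{23},\qquad \aut(\VF_{22})\simeq\Fi_{22}{:}2 .
\]
\end{mthm}

For $\VF_{24}$, a route through the $\Z_3$-orbifold construction of $V^\natural$ was suggested in \cite{HLY}. That construction is now available \cite{CLS}, but we do not use it. We look instead at the lowest weight space of the orthogonal complement of the subalgebra generated in weight two. A trace identity of weight four expresses the character of a Miyamoto involution on this space in terms of its weight. The weight is forced to be $3$, and then the character value is too large for the Fischer group. Casimir vectors and traces of this kind were developed by Matsuo \cite{Ma}, H\"ohn \cite{H1} and Yamauchi \cite{Y2}. What we add is their use for proving generation, including the case of $\VF_{22}$, where the Casimir vector does not lie in the Virasoro subalgebra.

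\paragraph{The $3$-transposition property.}
Main Theorem~2 of \cite{HLY} assumes that the VOA has a compact real form containing all its Ising vectors. This assumption can be dropped.

\begin{mthm}[Theorem \ref{thm:3tr}]
Let $V=\bigoplus_{n\geq0}V_n$ be a VOA with $V_0=\C\vac$ and $V_1=0$, and let $u\in V$ be a simple $c=4/5$ Virasoro vector. If $v$ and $v'$ are derived $c=6/7$ Virasoro vectors with respect to $u$, then $\sigma_v\sigma_{v'}$ has order at most $3$ on $\com_V(u)$.
\end{mthm}

The remaining hypotheses are needed. The statement fails if $V_1\neq0$ (Remark~\ref{rem:V1}), and arbitrary $c=6/7$ vectors of $\sigma$-type need not give $3$-transpositions, even in a compact VOA with $V_1=0$ (Proposition~\ref{prop:counter}). We do not determine the possible orders in that generality.

\paragraph{McKay's observation.}
The bijection in Main Theorem~3 of \cite{HLY} concerns derived vectors, a notion that refers to the ambient algebra $V^\natural$. We replace it by an intrinsic one. We also answer the injectivity question on $c=4/5$ vectors raised in \cite[Section~5.1]{HLY}.

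\begin{mthm}[Theorems \ref{thm:45} and \ref{thm:67}]
{\rm(1)} The map $u\mapsto\la\xi_u\ra$ is a bijection from the set of all extendable simple $c=4/5$ Virasoro vectors of $V^\natural$ onto the set of subgroups of the Monster generated by a 3A-element.

\noindent{\rm(2)} The map $v\mapsto\sigma_v$ is a bijection from the set of all simple $c=6/7$ Virasoro vectors of $\sigma$-type of $\VF_{24}$ onto the set of $3$-transpositions of $\Fi_{24}$.
\end{mthm}

It follows that every pair of $\sigma$-type $c=6/7$ vectors of $\VF_{24}$ is conjugate to a pair attached in \cite{HLY} to a node of the affine $E_6$ diagram (Corollary~\ref{cor:mckay}).

\paragraph{The organization of the paper.}
Section~2 collects the known facts that we use. In Section~3 we derive the weight four trace identity. Section~4 contains the general results on $c=6/7$ vectors. In Section~5 we apply all this to $V^\natural$ and the Fischer groups.

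\paragraph{Notation and Terminology.}
VOAs are defined over $\C$, and $\w$ denotes the conformal vector. A VOA is of \emph{OZ-type} if $V=\C\vac\oplus\bigoplus_{n\geq2}V_n$. It then has a unique invariant bilinear form with $(\vac|\vac)=1$, and we write $|a|^2=(a|a)$. A real form is \emph{compact} if this form is positive definite on it. For $a\in V_n$ we put $o(a)=a_{(n-1)}$. A Virasoro vector $e$ has central charge $c_e=2|e|^2$ and generates a subalgebra $\vir(e)$ with commutant $\com_V(e)=\ker e_{(0)}$. We write $\la a,b,\dots\ra$ for a generated subalgebra or subgroup, and $\M$ for the Monster. Group-theoretic notation and character values are taken from \cite{ATLAS}.

\section{Virasoro vectors and dihedral subalgebras}

\subsection{Miyamoto involutions and the 3A-algebra}

We recall the following from \cite[Sections 2 and 4]{HLY}; the original sources include \cite{M1,M2,SY}. Put
\[
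 c_m=1-\frac{6}{(m+2)(m+3)},\qquad h^{(m)}_{r,s}=\frac{\{r(m+3)-s(m+2)\}^2-1}{4(m+2)(m+3)} .
\]
A Virasoro vector $e$ is \emph{simple} if $\vir(e)\simeq L(c_e,0)$. An \emph{Ising vector} is a simple $c=1/2$ vector. Its involution $\tau_e$ is $-1$ on the isotypical component of $L(1/2,1/16)$ and $1$ on the other two. On the $\tau_e$-fixed subalgebra there is an automorphism $\sigma_e$ that negates the component of $L(1/2,1/2)$. For even $m$, a simple $c=c_m$ vector $v$ is \emph{of $\sigma$-type} on $V$ if only the highest weights $h^{(m)}_{1,s}$ occur in $V$. Then $\sigma_v=(-1)^{s+1}$ is an automorphism.

A simple $c=4/5$ vector $u$ is \emph{extendable} if $\vir(u)$ lies in a copy $\W(u)$ of $\W(4/5)=L(4/5,0)\oplus L(4/5,3)$; this copy is unique. Write $[h]$ for $L(4/5,h)$. The irreducible $\W(u)$-modules are $[0]\oplus[3]$, $[2/5]\oplus[7/5]$, $[2/3]^\pm$ and $[1/15]^\pm$. There is an automorphism $\xi_u$ of $V$, defined up to inversion, acting by $1$ on the first two and by $e^{\pm2\pi i/3}$ on the others.

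The \emph{3A-algebra} $U_{3A}$ is the simple current extension of $\W(4/5)\otimes\W(6/7)$ by the two modules $L(4/5,2/3)^\pm\otimes L(6/7,4/3)^\pm$, where $\W(6/7)=L(6/7,0)\oplus L(6/7,5)$. If $U_{3A}\subset V$ and $u$, $v$ are the conformal vectors of the two factors, then $v$ is called \emph{derived} with respect to $u$. In this situation $v$ is of $\sigma$-type on $\com_V(u)$, and $g=\xi_u$ cyclically permutes the three Ising vectors of $U_{3A}$. If $p$ is one of them, then $\tau_p$ fixes $u$, inverts $g$ and restricts to $\sigma_v$ on $\com_V(u)$. Also
\begin{equation}\label{eq:3A}
 (u|p)=\tfrac1{16},\qquad u_{(1)}p=\tfrac5{16}u+\tfrac49p-\tfrac29(gp+g^2p).
\end{equation}

\subsection{Two Ising vectors}

Let $V$ be of OZ-type. If $e$ is an Ising vector, then $o(e)$ is semisimple on $V_2$, with eigenvalue $2$ on $\C e$ and remaining eigenvalues among $0$, $1/2$, $1/16$. By the fusion rules, $e/2$ is a primitive axis of Monster type $(1/4,1/32)$. Hence the extension of Sakuma's theorem \cite{S} proved in \cite{HRS} and \cite[Theorem~1.6]{FMS} applies. It needs no positivity.

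\begin{thm}[\cite{S,HRS,FMS}]\label{thm:NS}
Two Ising vectors $a,b$ of a VOA of OZ-type generate in $V_2$ a Norton--Sakuma algebra of one of the following types $NX$.
\[
\begin{array}{c|ccccccccc}
NX&1A&2A&2B&3A&3C&4A&4B&5A&6A\\\hline
2^{10}(a|b)&256&32&0&13&4&8&4&6&5
\end{array}
\]
\end{thm}

Put $e^0=a$, $e^1=b$, $e^{i+1}=\tau_{e^i}e^{i-1}$ and $\rho=\tau_a\tau_b$. Then $\tau_{e^0}\tau_{e^i}=\rho^i$. In type $NX$ one has $e^N=e^0$, so $\rho^N=1$ on all of $V$. Thus $\rho$ has order at most $6$, and order $6$ forces type 6A.

In type 2A, $a\circ b=a+b-4a_{(1)}b$ is a third Ising vector. It satisfies $\tau_{a\circ b}=\tau_a\tau_b$, and $\sigma_{a\circ b}$ interchanges $a$ and $b$. In type 6A one has $(e^0|e^2)=13/2^{10}$, $(e^0|e^3)=1/32$ and
\begin{equation}\label{eq:6A}
\begin{gathered}
 e^0_{(1)}e^1=\tfrac{45}{2^{10}}u'+\tfrac1{32}\bigl(e^0\circ e^3+e^0+e^1-e^2-e^3-e^4-e^5\bigr),\\
 u'=\tfrac{64}{135}\bigl(2e^0+2e^2+e^4-16e^0_{(1)}e^2\bigr);
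\end{gathered}
\end{equation}
see \cite[Section~2]{LY}.

\section{Casimir vectors of weight four}\label{sec:casimir}

In this section $V$ is a VOA of OZ-type with central charge $c$ and a compact real form, and $G$ is a finite group of automorphisms preserving the real form. All Virasoro vectors are nonzero and real. We assume that
\[
 V_2=\C\w\oplus M_1\oplus\cdots\oplus M_r,
\]
where the $M_i$ are inequivalent nontrivial irreducible $G$-modules defined over $\R$. We put $d=\dim V_2$.

\subsection{Averages}

For a Virasoro vector $e$ set
\[
 \Lambda_e=e_{(-1)}e-\tfrac35e_{(-3)}\vac,\qquad \nu(c)=c(5c+22),\qquad \gamma_e=\nu(c_e)/\nu(c).
\]

\begin{lem}\label{lem:Lambda}
{\rm(1)} $(y|a_{(-1)}b)=(o(y)a|b)$ for $y\in V_4$ and $a,b\in V_2$.

\noindent{\rm(2)} $\Lambda_e$ is quasi-primary and $(\Lambda_e|\Lambda_e)=(\Lambda_e|\Lambda_\w)=\nu(c_e)/10$.

\noindent{\rm(3)} On highest weight vectors for $\vir(e)$ one has $o(\Lambda_e)=o(e)^2+\frac15o(e)$. On $V_2$ one has $o(\Lambda_e)=o(e)^2+\frac15o(e)+c_eP_e$, where $P_e$ is the orthogonal projection onto $\C e$.
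\end{lem}

\pf
Invariance gives $(y|a_{(-1)}b)=(a_{(3)}y|b)$. Skew symmetry and $V_1=0$ give $a_{(3)}y=y_{(3)}a$. This proves (1).

The norm of $\Lambda_e$, its quasi-primarity and the first formula of (3) are direct computations in the Virasoro algebra. With $e'=\w-e$ we have $\Lambda_\w=\Lambda_e+\Lambda_{e'}+2e_{(-1)}e'$, and the last two terms are orthogonal to $\vir(e)$. This gives (2).

Since $V_1=0$, the orthogonal complement of $e$ in $V_2$ consists of highest weight vectors for $\vir(e)$. By (1) and (2), the eigenvalue of $o(\Lambda_e)$ on $e$ is $|\Lambda_e|^2/|e|^2=\frac{22}5+c_e$. This completes (3).
\qed
\medskip

Let $\kappa_i=\sum x_{(-1)}x$, summed over a real orthonormal basis of $M_i$. Let $z_i$ be the component of $\kappa_i$ orthogonal to $\vir(\w)$, and put $z=\sum z_i$. These vectors are real. Writing $e_i$ for the component of $e$ in $M_i$, define
\begin{gather*}
 \beta_i(e)=\frac{|e_i|^2}{\dim M_i},\qquad z_e=\sum_i\beta_i(e)z_i,\\
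 \delta(e)=\tr_{V_2}\Bigl(o(e)^2+\tfrac15o(e)\Bigr)+c_e-\gamma_e\Bigl(\tfrac{22}5d+c\Bigr).
\end{gather*}

\begin{lem}\label{lem:avg}
The $G$-averages of $e$ and $\Lambda_e$ are $(c_e/c)\w$ and $\gamma_e\Lambda_\w+z_e$. Moreover,
\[
 \tr_{V_2}o(e)=2dc_e/c,\qquad \delta(e)=(z_e|z).
\]
In particular, if $r=1$ and $\delta(e)=0$ for one Virasoro vector $e\neq\w$, then $z=0$.
\end{lem}

\pf
The statements about $e$ and $\tr\, o(e)$ follow from $V_2^G=\C\w$. By Schur's lemma, the average of $e_{(-1)}e$ is $\sum\beta_i(e)\kappa_i$ plus a multiple of $\w_{(-1)}\w$. Hence the average of $\Lambda_e$ lies in $z_e+\vir(\w)$. Its projection to $\vir(\w)$ is that of $\Lambda_e$, which is $\gamma_e\Lambda_\w$ by Lemma~\ref{lem:Lambda}(2).

By Lemma~\ref{lem:Lambda}(3), $\delta(e)=\tr_{V_2}o(\Lambda_e-\gamma_e\Lambda_\w)$, and averaging turns this into $\tr_{V_2}o(z_e)$. By Lemma~\ref{lem:Lambda}(1), this trace is the inner product of $z_e$ with $\frac2c\w_{(-1)}\w+\sum\kappa_i$, that is, $(z_e|z)$. If $r=1$ and $e\ne\w$, then $\delta(e)=\beta_1(e)|z|^2$ with $\beta_1(e)>0$.
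\qed

\subsection{The complement of the subalgebra generated in weight two}\label{sec:top}

Let $X$ be the subalgebra generated by $V_2$. It is $G$-invariant and defined over $\R$, so $V=X\oplus X^\perp$ as a module for $X$ and for $G$.

Suppose that $X\neq V$. Let $h\geq3$ be the lowest weight of $X^\perp$, and let $T$ be an irreducible $G$-submodule of $X^\perp\cap V_h$ with character $\chi$. Choose a basis $\{w_j\}$ of $T$ that is orthonormal for the Hermitian form, and put
\[
 \ell(a)=\frac1{\chi(1)}\sum_j(o(a)w_j|\overline{w_j})\qquad(a\in X).
\]

\begin{prop}\label{prop:top}
For every Virasoro vector $f$,
\begin{equation}\label{eq:ell}
 \ell(f)=hc_f/c,\qquad \ell(\Lambda_f)=\gamma_f\bigl(h^2+\tfrac h5\bigr)+\ell(z_f).
\end{equation}
Let $e$ be an Ising vector with $\tau_e\in G$, and put $\mu=\frac12\bigl(1-\chi(\tau_e)/\chi(1)\bigr)$. Then
\begin{equation}\label{eq:mu}
 \mu=\frac{256}7\Bigl(\frac7{10}\ell(e)-\ell(\Lambda_e)\Bigr)
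 =\frac{64h(c+3-7h)}{c(5c+22)}-\frac{256}7\ell(z_e).
\end{equation}
\end{prop}

\pf
By the minimality of $h$, the space $X^\perp\cap V_h$ consists of highest weight vectors for every $\vir(f)$, including $\vir(\w)$. The functional $\ell$ is $G$-invariant. So \eqref{eq:ell} follows from Lemmas \ref{lem:Lambda}(3) and \ref{lem:avg}.

On this space $o(e)$ has eigenvalues in $\{0,1/2,1/16\}$. The projection onto the $1/16$-eigenspace is therefore
\[
 \tfrac12(1-\tau_e)=\tfrac{256}7\,o(e)\bigl(\tfrac12-o(e)\bigr)=\tfrac{256}7\bigl(\tfrac7{10}o(e)-o(\Lambda_e)\bigr).
\]
This gives the first equality in \eqref{eq:mu}. The second follows from \eqref{eq:ell} and $\nu(1/2)=49/4$.
\qed

\section{Derived $c=6/7$ Virasoro vectors}

\subsection{The $3$-transposition property without positivity}

The reduction to the case of order $6$ in the next proof is that of \cite{HLY}. There this case is excluded by the Norton inequality. We exclude it by a computation in the Griess algebra.

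\begin{thm}\label{thm:3tr}
Let $V$ be of OZ-type and let $v,v'$ be derived with respect to the same simple $c=4/5$ Virasoro vector $u$. Then $|\sigma_v\sigma_{v'}|\leq3$ on $\com_V(u)$.
\end{thm}

\pf
Take Ising vectors $a$ and $b$ in the 3A-algebras of $v$ and $v'$. Put $g=\xi_u$ and $\rho=\tau_a\tau_b$. Then $g$ has order $3$ and commutes with $\rho$. The three elements $g^{2i}\rho=\tau_{g^ia}\tau_b$ have order at most $6$, and all restrict to $\sigma_v\sigma_{v'}$. If one had order $4$ or $5$, another would have order $12$ or $15$. So it suffices to show that they do not all have order $6$.

Suppose they do, and use the notation of \eqref{eq:6A}. Each $e^i$ is conjugate to $a$ or $b$ under $\la\tau_a,\tau_b\ra$, which fixes $u$. Hence \eqref{eq:3A} holds for every $e^i$, and
\begin{equation}\label{eq:upq}
 (u|e^0_{(1)}e^i)=\tfrac5{256}+\tfrac49(e^0|e^i)-\tfrac29\bigl((ge^0|e^i)+(g^2e^0|e^i)\bigr).
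\end{equation}
For $i=1$ and $i=3$ the elements $g^{\pm1}\rho^i$ have order $6$, so $(g^{\pm1}e^0|e^i)=5/2^{10}$. Therefore
\[
 (u|e^0_{(1)}e^1)=\tfrac5{256},\qquad (u|e^0_{(1)}e^3)=\tfrac1{32},\qquad (u|e^0\circ e^3)=0 .
\]
The first equation of \eqref{eq:6A} now gives $20=45(u|u')-4$, so $(u|u')=8/15$.

Put $n=2^{10}\bigl((ge^0|e^2)+(g^2e^0|e^2)\bigr)$. The second equation of \eqref{eq:6A}, together with \eqref{eq:upq} for $i=2$, gives $(u|u')=(2n-52)/1215$. Hence $n=350$. But $350$ is not a sum of two numbers from the table in Theorem~\ref{thm:NS}.
\qed

\begin{rem}\label{rem:V1}
The hypothesis $V_1=0$ is necessary. The lattice VOA $V_{\sqrt2E_8}$ contains a 3A-algebra with $u\in V_{\sqrt2A_2}$ and $v\in V_{\sqrt2E_6}$, and with an Ising vector whose involution is $-1$ in weight one \cite{HLY}. For $\alpha\in\C\otimes E_6$, the vector $v'=\exp(\alpha_{(0)})v$ is derived with respect to $u$. The product $\sigma_{v'}\sigma_v=\exp(2\alpha_{(0)})$ can have any order on $\com_V(u)$.
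\end{rem}

\subsection{Vectors of $\sigma$-type in holomorphic VOAs}

In this subsection $V$ is a holomorphic, rational and $C_2$-cofinite VOA of OZ-type. Let $u\in V$ be an extendable simple $c=4/5$ vector, and let $v\in\com_V(u)$ be a simple $c=6/7$ vector. Put $R=\vir(u)\otimes\vir(v)$ and $\w'=\w-u-v$. Decompose $V=\bigoplus_jR_j\otimes H_j$, where the $R_j$ are the irreducible $R$-modules, and set
\[
 \psi_j(\tau)=\tr_{H_j}q^{o(\w')-c_{\w'}/24},\qquad q=e^{2\pi i\tau}.
\]
These series converge, since their coefficients are bounded by the graded dimensions of $V$. Let $\mathcal S$ be the modular $S$-matrix of $R$, which is symmetric. The next lemma follows an idea of Krauel and Miyamoto \cite{KM}. It needs no assumption on the commutant of $R$.

\begin{lem}\label{lem:mod}
$\psi_j(-1/\tau)=\sum_k\mathcal S_{jk}\psi_k(\tau)$.
\end{lem}

\pf
Let $Z_V(a,\tau)$ and $Z_j(a,\tau)$ be the one-point trace functions of $a\in R$ on $V$ and $R_j$. Then $Z_V(a,\tau)=\sum_jZ_j(a,\tau)\psi_j(\tau)$. If $a$ has weight $n$ for Zhu's square bracket grading of $R$, it has the same weight for that of $V$. By Zhu's theorem \cite{Z},
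\[
 Z_V(a,-1/\tau)=\tau^nZ_V(a,\tau),\qquad Z_j(a,-1/\tau)=\tau^n\sum_k\mathcal S_{jk}Z_k(a,\tau).
\]
Therefore, for all $a\in R$,
\[
 \sum_kZ_k(a,\tau)\Bigl(\psi_k(\tau)-\sum_j\mathcal S_{jk}\psi_j(-1/\tau)\Bigr)=0 .
\]
The Zhu algebra of $R$ is semisimple, so there are $a_j\in R$ acting on the top level of $R_k$ as $\delta_{jk}$. The determinant of $(Z_k(a_j,\tau))$ has leading coefficient $1$. Hence each bracket vanishes, and replacing $\tau$ by $-1/\tau$ gives the claim.
\qed

\begin{thm}\label{thm:derived}
If $v$ is of $\sigma$-type on $\com_V(u)$, then $v$ is derived with respect to $u$.
\end{thm}

\pf
Label $R_j$ by its pair of highest weights $(k,l)$. As $V$ is a $\W(u)$-module, only $k\in\{0,3,\frac25,\frac75,\frac23,\frac1{15}\}$ occur, and $\psi_{3,l}=\psi_{0,l}$. The possible values of $l$ are
\[
 0,\ \tfrac17,\ \tfrac57,\ \tfrac{12}7,\ \tfrac{22}7,\ 5;\qquad
 \tfrac38,\ \tfrac1{56},\ \tfrac5{56},\ \tfrac{33}{56},\ \tfrac{85}{56},\ \tfrac{23}8;\qquad
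 \tfrac43,\ \tfrac{10}{21},\ \tfrac1{21}.
\]
The weights of $H_{k,l}$ lie in $\Z-k-l$. They are integers only for the pairs $(0,0)$, $(3,0)$, $(0,5)$, $(3,5)$ and $(\frac23,\frac43)$.

Since $v$ is of $\sigma$-type, $H_j=0$ for $j=(0,h^{(4)}_{r,1})$ with $r=2,3$. Apply Lemma~\ref{lem:mod} to these $j$ and keep only the terms of integral weight. The $S$-matrix of $L(c_m,0)$ is a constant multiple of
\[
 (-1)^{(r+s)(r'+s')}\sin\frac{\pi rr'}{m+2}\,\sin\frac{\pi ss'}{m+3}.
\]
The weights $k=0,\frac23,3$ are $h^{(3)}_{1,s}$ for $s=1,3,5$, and the weights $l=0,\frac43,5$ are $h^{(4)}_{r',1}$ for $r'=1,3,5$. We obtain
\[
 \sin\frac{\pi r}6\,\psi_{0,0}+\sin\frac{5\pi r}6\,\psi_{0,5}+\sin\frac{\pi r}2\,\psi_{2/3,4/3}=0\qquad(r=2,3).
\]
Hence $\psi_{0,5}=\psi_{0,0}$ and $\psi_{2/3,4/3}=2\psi_{0,0}$.

Now $H_{0,0}=\com_V(u+v)$ has dimension $1$ in weight $0$ and dimension $0$ in weight $1$. So no $H_j$ has a nonzero vector of weight $1$, and $\w'_{(0)}$ kills every vector of weight $0$. It follows that the subalgebra $D=\com_V(\w')$ equals $\ker o(\w')$, and that as an $R$-module
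\[
 D\simeq R_{0,0}\oplus R_{3,0}\oplus R_{0,5}\oplus R_{3,5}\oplus2R_{2/3,4/3}.
\]

The operator $o(\w')$ is semisimple and self-adjoint, so the invariant form is nondegenerate on $D$. Thus $D$ is simple, and likewise $\com_D(u)$ is simple. In particular $\com_D(u)\simeq\W(6/7)$. The automorphism $\xi_u$ grades $D$ by $\Z_3$, with identity component $\W(4/5)\otimes\W(6/7)$. The other two components are dual to each other. After applying an automorphism of $\W(6/7)$ if necessary, they are $L(4/5,2/3)^\pm\otimes L(6/7,4/3)^\pm$. A simple VOA structure on such a simple current extension is unique \cite{DM}. Hence $D\simeq U_{3A}$ and $v$ is derived.
\qed

\section{The Fischer groups}

We use the compact real form of $V^\natural$. It is invariant under $\M$ and contains all Ising vectors, and $e\mapsto\tau_e$ is a bijection from the Ising vectors onto the class 2A \cite{M1,H2}.

Fix Ising vectors $a,b$ generating a 3A-algebra. Let $u$ and $v$ be its $c=4/5$ and $c=6/7$ vectors as in Section~2.1, and put $\xi=\xi_u$. Let $I$ be the set of Ising vectors $y$ with $(y|a)=(y|b)=1/32$. By \cite{LY}, $y\mapsto\tau_y$ maps $I$ bijectively onto the transpositions of $C_\M(\tau_a,\tau_b)\simeq\Fi_{23}$. Fix $x\in I$. Then $\la a,b,x\ra$ is the 6A-algebra and $x_{(1)}u=0$.

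We define $\VF_n=\com_{V^\natural}(U_n)$ by the following table. The group in the fourth column acts on $\VF_n$ through a faithful action of its simple quotient $G_n$ \cite{HLY,LY}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|c}
 n&U_n&c&\text{centralizer}&G_n\\\hline
 24&\W(u)&116/5&C_\M(\xi)\simeq3.\Fi_{24}'&\Fi_{24}'\\
 23&\la a,b\ra&782/35&C_\M(\tau_a,\tau_b)\simeq\Fi_{23}&\Fi_{23}\\
 22&\la a,b,x\ra&429/20&C_\M(\tau_a,\tau_b,\tau_x)\simeq2.\Fi_{22}&\Fi_{22}
\end{array}
\]
The conformal vector of $U_n$ is real, so $\VF_n$ has a compact real form. We recall two facts from \cite[Section~5]{HLY}. First, the spectra of $o(u)$ on $V^\natural_2$ and of $o(v)$ on $(\VF_{24})_2$ are
\begin{equation}\label{eq:spec}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 o(u)&2&0&\frac25&\frac23&\frac1{15}\\\hline
 \text{mult.}&1&57478&8671&1566&129168
\end{array}
\qquad
\begin{array}{c|cccc}
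 o(v)&2&0&\frac57&\frac17\\\hline
 \text{mult.}&1&30889&782&25806
\end{array}
\end{equation}
Second, the irreducible decompositions under $G_{24}$ and $G_{23}$ are
\begin{equation}\label{eq:dec}
 (\VF_{24})_2=\mathbf{1}\oplus\mathbf{57477},\qquad(\VF_{23})_2=\mathbf{1}\oplus\mathbf{30888}.
\end{equation}

\subsection{The one-to-one correspondences}

That $\xi_{u'}$ below lies in the class 3A is known \cite{M2,Ma}. The new point is injectivity.

\begin{thm}\label{thm:45}
The map $u'\mapsto\la\xi_{u'}\ra$ is a bijection from the extendable simple $c=4/5$ Virasoro vectors of $V^\natural$ onto the subgroups of $\M$ generated by a 3A-element. For every such $u'$ and every $w\in V^\natural_2$,
\begin{equation}\label{eq:norton}
 \tr_{V^\natural_2}\,o(w)(\xi_{u'}+\xi_{u'}^{-1})=504\,(w|\w)-7290\,(w|u').
\end{equation}
\end{thm}

\pf
Since $V^\natural_1=0$, an irreducible graded $\W(u')$-submodule other than $\W(u')$ can meet $V^\natural_2$ only in its top level. So the eigenvalues of $o(u')$ on $V_2^\natural$ lie in $\{2,0,\frac25,\frac23,\frac1{15}\}$. Hence $\xi_{u'}+\xi_{u'}^{-1}=P(o(u'))$ on $V_2^\natural$, for a polynomial $P$ of degree at most $4$ that does not depend on $u'$.

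Norton's trace formulae \cite[Theorem~2.1]{Ma} compute $\tr_{V_2^\natural}o(w_1)\cdots o(w_k)$ for $k\leq5$. The result is a universal expression in the product, the bilinear form, $\w$ and an alternating $5$-linear form. Take $w_1=w$ and all other arguments equal to $u'$. The alternating form vanishes, and every other term is a constant multiple of $(w|\w)$ or $(w|u')$. So the left side of \eqref{eq:norton} is $\alpha(w|\w)+\beta(w|u')$ with $\alpha,\beta$ independent of $u'$.

Taking $u'=u$ and $w=\w,u$ in \eqref{eq:spec}, we get $12\alpha+\frac25\beta=3132$ and $\frac25(\alpha+\beta)=-\frac{13572}5$. Thus $\alpha=504$ and $\beta=-7290$.

For $w=\w$, formula \eqref{eq:norton} shows that $\xi_{u'}$ has trace $783$ on $V^\natural_2$, so it is a 3A-element. The formula also recovers $u'$ from $\la\xi_{u'}\ra$, which gives injectivity. Surjectivity follows from $\M$-equivariance.
\qed

\begin{thm}\label{thm:67}
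The map $v'\mapsto\sigma_{v'}$ is a bijection from the set of all simple $c=6/7$ Virasoro vectors of $\sigma$-type of $\VF_{24}$ onto the $306936$ transpositions of $\Fi_{24}$.
\end{thm}

\pf
By Theorem~\ref{thm:derived}, these are exactly the derived vectors with respect to $u$. For derived vectors the bijection is Main Theorem~3 of \cite{HLY}.
\qed

\begin{cor}\label{cor:mckay}
Every pair of simple $c=6/7$ Virasoro vectors of $\sigma$-type of $\VF_{24}$ is conjugate under $\Fi_{24}$ to the pair attached in \cite{HLY} to the node 1A, 2A or 3A of the affine $E_6$ diagram. Its inner product is $3/7$, $1/49$ or $3/196$, respectively.
\end{cor}

\pf
The group $\Fi_{24}$ has rank three on its transpositions. By Main Theorem~4 of \cite{HLY}, the three nodes represent the three orbits on pairs.
\qed

\subsection{The Griess algebras}

If $y\ne y'$ are in $I$ and their involutions commute, then $(y|y')=1/32$ \cite{LY}. Lemma~2.10 of \cite{LY} states that if three Ising vectors $y,y',w$ have mutual inner products $1/32$ and $w\notin\la y,y'\ra$, then $(y\circ y'|w)=0$. Hence $y\circ y'$ is orthogonal to $a$ and $b$. In particular it is not in $I$, so it is also orthogonal to every $w\in I\setminus\{y,y'\}$ whose involution commutes with $\tau_y$ and $\tau_{y'}$.

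From now on we fix $y,y'\in I$ such that $\tau_x,\tau_y,\tau_{y'}$ are distinct and commute, and we put
\[
 e=y\circ y'\in\VF_{22}\subset\VF_{23}\subset\VF_{24}.
\]
The involution $\tau_e=\tau_y\tau_{y'}$ lies in the class 2B of $\Fi_{23}$ and of $\Fi_{22}$. Inspection of the three character tables in \cite{ATLAS} shows that
\begin{equation}\label{eq:ratio}
 \chi(\tau_e)\leq\tfrac14\chi(1)\quad\text{for every nontrivial irreducible character $\chi$ of $G_n$.}
\end{equation}

\begin{lem}\label{lem:22}
As an $\Fi_{22}$-module, $(\VF_{22})_2=\C\w\oplus M_1\oplus M_2$ with $M_1$, $M_2$ irreducible of dimensions $3080$ and $13650$.
\end{lem}

\pf
Let $f_x$ be the conformal vector of the commutant of $U_{23}$ in $U_{22}$. It has central charge $25/28$, and $\VF_{22}$ is its commutant in $\VF_{23}$. The restriction of $\mathbf{30888}$ to $2.\Fi_{22}$ is $\mathbf1\oplus\mathbf{429}\oplus\mathbf{3080}\oplus\mathbf{13650}\oplus\mathbf{13728}$, where only the last summand is faithful. So the $\tau_x$-fixed part $F$ of $(\VF_{23})_2$ has dimension $17161$, and $(\VF_{22})_2$ is a submodule of $\mathbf1\oplus\mathbf{429}\oplus\mathbf{3080}\oplus\mathbf{13650}$ containing $\mathbf 1$.

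Let $d$ be its dimension. By Lemma~\ref{lem:avg}, $o(e)$ has trace $20d/429$ on it, and this lies in $\frac1{16}\Z$. Hence $429$ divides $d$, which leaves $d=16731$ or $17160$.

If $d=17160$, then $F$ is the direct sum of the algebras $\C f_x$ and $(\VF_{22})_2$. The Ising vector $x\circ y\in F$ has smaller norm than $f_x$, so it lies in the second summand. This contradicts $(x\circ y|x)=1/32$.
\qed
\medskip

Thus Section~\ref{sec:casimir} applies to $V=\VF_n$ and $G=G_n$ in all three cases.

\begin{lem}\label{lem:z0}
For $\VF_{24}$ and $\VF_{23}$ we have $z=0$.
\end{lem}

\pf
For $\VF_{24}$ we have $(\frac{22}5d+c)/\nu(c)=79$. By \eqref{eq:spec}, $\tr\,o(v)=29730/7$ and $\tr\,o(v)^2=45552/49$. Hence
\[
 \delta(v)=\frac{45552}{49}+\frac{5946}7+\frac67-79\cdot\frac{1104}{49}=0 .
\]

For $\VF_{23}$ we have $(\frac{22}5d+c)/\nu(c)=91/2$. The trace of $\tau_e$ on the Griess algebra is $1+616$, so the eigenvalue $1/16$ of $o(e)$ has multiplicity $15136$. Since $\tr\,o(e)=2765/2$, the eigenvalue $1/2$ has multiplicity $869$. So $\tr\,o(e)^2=2243/8$ and
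\[
 \delta(e)=\frac{2243}8+\frac{553}2+\frac12-\frac{91}2\cdot\frac{49}4=0 .
\]
In both cases Lemma~\ref{lem:avg} gives $z=0$.
\qed

\subsection{The Casimir vectors of $\VF_{22}$}

For $V=\VF_{22}$ the vector $z$ is not zero. We show that $z_1$ and $z_2$ are proportional, which will be enough.

Each transposition $t$ of $\Fi_{22}$ is the image of $\tau_{y_t}$ for a unique $y_t\in I$. Let $f_t$ be the conformal vector of the commutant of $U_{22}$ in $\la a,b,x,y_t\ra$. By \cite[Theorems 4.17 and 5.15]{LY}, $f_t$ is a simple $c=11/12$ vector of $\sigma$-type on $V$, and $\sigma_{f_t}=t$. The map $t\mapsto f_t$ is equivariant. Let $s,s'$ be the images of $\tau_y,\tau_{y'}$, and put $f=f_s$. The highest weights of $f$ are among $h^{(6)}_{1,j}=0,\frac16,\frac79,\frac{11}6,\frac{10}3,\dots$, on which $s$ acts by alternating signs.

We use the following standard data \cite{ATLAS}. The commuting graph on the transpositions is a rank three graph with parameters $(3510,693,180,126)$. Its permutation module is $\mathbf1\oplus\mathbf{429}\oplus\mathbf{3080}$, with adjacency eigenvalues $693$, $63$, $-9$. The traces of $s$ and $ss'=\tau_e$ on $V_2$ are $1+616+1330=1947$ and $1+136+210=347$.

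\begin{prop}\label{prop:22}
For $\VF_{22}$ we have $z_e=\frac{171}{1936}z_f$. Moreover, $|e_1|^2=\frac{23}{312}$ and $|e_2|^2=\frac{15}{88}$.
\end{prop}

\pf
\emph{Step 1: inner products of the $f_t$.}
By Lemma~\ref{lem:22}, $f_t\in\C\w\oplus M_1$. Its two components have squared norms $\frac{55}{2808}$ and $\frac{154}{351}$. Thus $\beta_1(f)=1/7020$ and $z_f=z_1/7020$. The adjacency eigenvalue $-9$ shows that the cosine between the $M_1$-components of $f_s$ and $f_t$ is $-9/693$ for the $693$ neighbours $t$ of $s$, and $8/2816$ for the $2816$ non-neighbours. Hence $(f_s|f_t)=1/72$ and $1/48$, respectively.

\smallskip
\emph{Step 2: a bound for $|e_1|^2$.}
The automorphism $\sigma_e$ fixes $a,b,x$ and interchanges $y,y'$. So it interchanges $f_s$ and $f_{s'}$. The component of $f$ in the $1/2$-eigenspace of $o(e)$ is then $\frac12(f_s-f_{s'})$, of squared norm $2/9$. Since $(o(e)f|f)=2(e|f)$, we get $2(e|f)=8(e|f)^2+\frac19$. So $(e|f_s)=(e|f_{s'})$ is $1/12$ or $1/6$. For each of the $180$ common neighbours $t$ of $s$ and $s'$, the vector $e$ is orthogonal to $a,b,x,y_t$, so $(e|f_t)=0$.

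Put $Y_t=468(e_1|f_t)=468(e|f_t)-5$. Then $Y$ is an adjacency eigenvector with eigenvalue $-9$ and sum zero. By Schur's lemma,
\[
 \sum_tY_t^2=468^2\cdot3510\,\beta_1(f)\,|e_1|^2=\tfrac12\,468^2|e_1|^2 .
\]
We have $Y_s=Y_{s'}\in\{34,73\}$, and $Y_t=-5$ on the common neighbours. Suppose $Y_s=34$. The eigenvector equations at $s$ and $s'$ show that $Y$ sums to $1120$ over the $1024$ other transpositions adjacent to exactly one of them. It then sums to $-288$ over the remaining $2304$. By Cauchy--Schwarz,
\[
 \sum_tY_t^2\geq2\cdot34^2+180\cdot5^2+\frac{1120^2}{1024}+\frac{288^2}{2304}=8073 .
\]
If $Y_s=73$, this bound is obvious. In either case $|e_1|^2\geq23/312$. Since $|e_1|^2+|e_2|^2=419/1716$, the numbers $b_i=960960\,\beta_i(e)$ satisfy
\begin{equation}\label{eq:b}
 b_1\geq23,\qquad0\leq b_2\leq12 .
\end{equation}

\smallskip
\emph{Step 3: traces.}
Here $(\frac{22}5d+c)/\nu(c)=13732/517$. Put $N=43680/47$.

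From $\tr\,\tau_e=347$ and $\tr\,o(e)=780$, the eigenvalues $1/16$ and $1/2$ of $o(e)$ on $V_2$ have multiplicities $8192$ and $532$. So $\tr\,o(e)^2=169$ and $\delta(e)=133/1034$. By Lemma~\ref{lem:avg}, this says that
\begin{equation}\label{eq:de}
 (b_1-b_2)(z_1|z)+b_2|z|^2=133N .
\end{equation}

The eigenvalues of $o(f)$ on $V_2$ are at most $2$. Let $k$ be the multiplicity of $11/6$. As $\tr\,s=1947$, the multiplicity of $1/6$ is $7392-k$. As $\tr\,o(f)=1430$, that of $7/9$ is $252-\frac{15}7k$. This gives $\tr\,o(f)^2=\frac{3256}9+\frac{55}{27}k$ and $\delta(f)=\frac{616}{423}+\frac{55}{27}k$. Therefore
\[
 (z_1|z)=7020\,\delta(f)=11N+14300k .
\]
If $k\geq1$, then by \eqref{eq:b} the left side of \eqref{eq:de} is at least $121N+157300>133N$. Hence $k=0$ and $(z_1|z)=11N$.

\smallskip
\emph{Step 4: the norm of $z_1$.}
Put $p_t=(f|f_t)$, and let $m_t=\frac14|f_t-f_{sts}|^2$. Since $k=0$, the number $m_t$ is the squared norm of the $1/6$-component of $f_t$ for $o(f)$. It is $7/32$ for the non-neighbours of $s$ and $0$ otherwise. The component on $\C f$ has squared norm $\frac{24}{11}p_t^2$, and the $7/9$-component is determined by $(o(f)f_t|f_t)=2p_t$. Lemma~\ref{lem:Lambda} now gives
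\[
 (\Lambda_f|\Lambda_{f_t})=(o(\Lambda_f)f_t|f_t)=\tfrac{22}3p_t^2+\tfrac{88}{45}p_t-\tfrac{11}{108}m_t .
\]
By Step 1, $\sum p_t^2=451/288$, $\sum p_t=275/4$ and $\sum m_t=616$. So $\sum_t(\Lambda_f|\Lambda_{f_t})=1331/16$. With $\gamma_f=145/16497$ and $\nu(c_f)=3509/144$, Lemma~\ref{lem:avg} yields
\[
 |z_1|^2=7020^2\Bigl(\frac{1331}{16\cdot3510}-\frac{145}{16497}\cdot\frac{3509}{1440}\Bigr)=121N .
\]

\smallskip
\emph{Step 5: conclusion.}
By Cauchy--Schwarz, $|z|^2\geq N$. So \eqref{eq:de} and \eqref{eq:b} give $133\geq11b_1-10b_2\geq133$. Equality holds throughout. Thus $b_1=23$, $b_2=12$, $|z|^2=N$ and $z_1=11z$. This gives the stated norms of $e_1$ and $e_2$. Finally $z_e=133z/960960$ and $z_f=11z/7020$, and the ratio of these coefficients is $171/1936$.
\qed

\subsection{Generation and automorphism groups}

\begin{thm}\label{thm:gen}
For $n=22,23,24$, the VOA $\VF_n$ is generated by its weight two subspace, and this subspace is spanned by Ising vectors.
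\end{thm}

\pf
The vector $e$ has a nonzero component in each irreducible summand of the Griess algebra. Hence its $G_n$-orbit spans the Griess algebra.

Suppose that $\VF_n$ is not generated in weight two. Take $h\geq3$, $T$, $\chi$, $\ell$ and $\mu$ as in Section~\ref{sec:top}. By \eqref{eq:ratio},
\begin{equation}\label{eq:dich}
 \text{either $\chi$ is trivial and $\mu=0$, or $\mu\geq3/8$.}
\end{equation}

\noindent{\bf Cases $n=24,23$:}
Here $z_e=0$ by Lemma~\ref{lem:z0}. Since $c<25$, formula \eqref{eq:mu} gives $\mu<0$ for $h\geq4$. For $h=3$ it gives $\mu=208/667$ and $\mu=4256/15249$, respectively. Both lie strictly between $0$ and $3/8$, contradicting \eqref{eq:dich}.

\smallskip
\noindent{\bf Case $n=22$:}
We have $\gamma_e-\frac{171}{1936}\gamma_f=\frac{25}{6864}$. By Propositions \ref{prop:top} and \ref{prop:22},
\begin{equation}\label{eq:mu22}
 \frac7{256}\,\mu=\frac{7h}{429}-\frac{25}{6864}\Bigl(h^2+\frac h5\Bigr)-\frac{171}{1936}\,\ell(\Lambda_f).
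\end{equation}
Every nonzero highest weight of $f$ is at least $1/6$, and $\ell(f)=5h/117$. So $\ell(\Lambda_f)\geq(\frac16+\frac15)\ell(f)=11h/702$, and
\[
 \mu\leq\frac{40h(39-10h)}{3003}.
\]
This forces $h=3$ and $\mu\leq360/1001<3/8$. By \eqref{eq:dich}, $\chi$ is trivial and $\mu=0$.

Then $T$ is fixed by $\sigma_f$ and has weight $3$. So its vectors involve only the eigenvalues $0$ and $7/9$ of $o(f)$. Hence $\ell(\Lambda_f)=(\frac79+\frac15)\ell(f)=44/351$. The right side of \eqref{eq:mu22} is then $5/1716\neq0$, a contradiction.
\qed
\medskip

The next proof uses the normal subgroup argument of \cite[Section~5.1]{HLY}.

\begin{thm}\label{thm:aut}
For $n=22,23,24$ we have $\aut(\VF_n)\simeq\aut(G_n)$. That is, the automorphism groups are $\Fi_{22}{:}2$, $\Fi_{23}$ and $\Fi_{24}$.
\end{thm}

\pf
If $p$ is an Ising vector of $\VF_n$, then $\tau_p\in\M$ fixes $U_n$ pointwise. So $\tau_p$ lies in the centralizer listed in the table, and it acts on $\VF_n$ as an element of $G_n$. These elements generate a nontrivial normal subgroup of the simple group $G_n$, hence all of $G_n$. Since $\aut(\VF_n)$ permutes the Ising vectors, it normalizes $G_n$.

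Let $\varphi\in\aut(\VF_n)$ centralize $G_n$. It acts on each $M_i$ by a scalar, which is $\pm1$ because $\varphi$ preserves the form. So
\[
 (e|\varphi e)=\tfrac14-2\sum_{\varphi|_{M_i}=-1}|e_i|^2 .
\]
For $n=23,24$ we have $|e_1|^2=\frac14-\frac1{8c}>\frac18$. For $n=22$ we use Proposition~\ref{prop:22}. In all cases, if some sign is $-1$, then $(e|\varphi e)$ is negative or equal to $4/39$. Both are excluded by Theorem~\ref{thm:NS}. Hence $\varphi$ is trivial in weight two, and $\varphi=1$ by Theorem~\ref{thm:gen}. Therefore
\[
 G_n\subset\aut(\VF_n)\subset\aut(G_n).
\]

It remains to realize the outer automorphisms. The group $\Fi_{23}$ has none, and $N_\M(\la\xi\ra)$ induces $\Fi_{24}$ on $\VF_{24}$ by \cite{HLY}. For $n=22$, the 6A-algebra $U_{22}$ is generated by its two 3A-subalgebras, and both have $u$ as their $c=4/5$ vector \cite[Theorem~2.13]{LY}. They correspond to two commuting transpositions $t,t'$ of $\Fi_{24}$. The involutions of their six Ising vectors are exactly the preimages of $t$ and $t'$ in $N_\M(\la\xi\ra)$. Hence the preimage of the stabilizer of $\{t,t'\}$ preserves $U_{22}$ and $\VF_{22}$. This stabilizer is $(2\times2.\Fi_{22}){:}2$, and it induces the outer automorphism of $\Fi_{22}$ \cite{ATLAS}.
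\qed

\subsection{Vectors of $\sigma$-type that are not $3$-transpositions}

We finally show that ``derived'' cannot be weakened to ``of $\sigma$-type'' in Theorem~\ref{thm:3tr}.

\begin{prop}\label{prop:counter}
There is a VOA of OZ-type with a compact real form, containing two simple $c=6/7$ Virasoro vectors of $\sigma$-type whose involutions have a product of order at least $4$.
\end{prop}

\pf
We use the 3A node of \cite[Section~5.3]{HLY}. It provides mutually orthogonal extendable vectors $u_1=u,u_2,u_3,u_4$ in $V^\natural$. The elements $\xi_i=\xi_{u_i}$ generate the four subgroups of order $3$ of a group $E\simeq3^2$. One has $C_\M(E)=E\times O$ with $O\simeq\mathrm O_8^+(3)$, and $N_\M(E)$ induces $\mathrm{GL}_2(3)$ on $E$. The image of $N_\M(E)\cap N_\M(\la\xi_1\ra)$ in $\Fi_{24}$ is $\mathrm S_3\times O{:}\mathrm S_3$, where the first factor contains the image of $E$. By Theorem~\ref{thm:45}, $O$ fixes each $u_i$. Put $V=\com_{V^\natural}(u_1+u_2)$.

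Choose a transposition $t$ of $\Fi_{24}$ in the factor $O{:}\mathrm S_3$. It does not centralize $O$. Let $v_1$ be its derived vector, and let $p$ be an Ising vector of the 3A-algebra of $v_1$. Then $\tau_p$ inverts $\xi_1$ and is trivial on $E/\la\xi_1\ra$. After renumbering, it centralizes $\xi_2$.

The element $\tau_p\xi_2$ has its cube in 2A and its square in 3A, so it lies in the class 6A. By Theorem~\ref{thm:45}, the pair $(p,u_2)$ is conjugate to $(x,u)$. Hence $p$ and $\xi_1p$ lie in the commutant of $u_2$. They generate the 3A-algebra of $v_1$, so $v_1\in V$. This vector is of $\sigma$-type on $V$, with $\sigma_{v_1}=\tau_p|_V$. Conjugating by an element of $N_\M(E)$ that interchanges $u_1$ and $u_2$, we obtain $v_2\in V$ of $\sigma$-type with $\sigma_{v_2}=\tau_{p'}|_V$. Here $\tau_{p'}$ inverts $\xi_2$ and centralizes $\xi_1$.

For $g\in O$, the element $\tau_{gp}\tau_{p'}$ inverts $E$. It therefore acts on $\W(u_3)\subset V$ by the nontrivial automorphism, of order $2$. So $\sigma_{gv_1}\sigma_{v_2}$ has even order.

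Suppose this order were $2$ for all $g\in O$. Then $\sigma_{v_2}$ would commute with the image of $[O,\tau_p]=O$ in $\aut(V)$. Hence $[O,\tau_{p'}]=O$ would act trivially on $V$. But $O$ moves $v_1$, because it does not centralize $t$. So the order is at least $4$ for some $g$.
\qed

\end{document}
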